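\documentclass[a4paper,aps,amsmath,amssymb,floatfix]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Hysteresis in Random Field XY and Heisenberg Models with Arbitrary
Isotropic Disorder on Highly Connected Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We consider $n$-component spins at zero temperature in a randomly oriented
field with any distribution of magnitudes, on any lattice of coordination
number $z$. For $n\ge3$ we prove that all stable states in a nonzero applied
field approach a single mean field state as $z\to\infty$, uniformly in the
size and geometry of the lattice. The hysteresis loop therefore collapses at
every strength of disorder. For the $XY$ model we find the exact threshold
beyond which this fails. We also determine how the distribution controls the
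critical point, and bound the coercive field on nearest neighbor lattices at
weak disorder.

\end{abstract}

\maketitle

\section{Introduction}

A slowly driven magnet at zero temperature can remember its past only if it
has several stable configurations at the same applied field. How much their
magnetizations differ depends on the disorder, the lattice, and the number
$n$ of spin components. The Ising case has been studied in depth since Sethna
et al~\cite{sethna} found a disorder-induced critical point on the hysteresis
loop. Much less is known for vector spins. Da Silveira and
Kardar~\cite{silveira} treated soft spins in a Gaussian random field by the
renormalization group. They observed that the mean field theory of their
model has no hysteresis, whereas two coupled spins can have it. Mirollo and
Strogatz~\cite{mirollo} found jumps and hysteresis for infinite range $XY$
spins in random fields of fixed length, and Saunders et al~\cite{saunders}
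studied distributed pinning strengths in a related model. Shukla and
Kharwanlang~\cite{shukla1,shukla2} solved the mean field equation for the
longitudinal magnetization of $XY$ and Heisenberg spins with fixed-length,
Gaussian and rectangular distributions. The last two gave the same critical
behavior and the first did not. They asked why, and how far the mean field
predictions extend to lattices. Later exact work~\cite{sumedha,pal} concerns
equilibrium on the complete graph. On lattices, simulations show loops that
narrow as $n$ increases, and attribute them to topological defects that exist
for $n\le d+1$ in $d$ dimensions~\cite{proctor,garanin}.

The passage to a lattice is difficult because vector spins have no ordering
that the dynamics preserves, and because a lattice can carry walls, vortices
and hedgehogs that a uniform mean field does not see. We therefore study all
stable states at once, and our bounds hold for any history of the applied
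field. The main result, equation (\ref{main}), is that for $n\ge3$ every
stable state in a field $h\neq0$ has the mean field magnetization, up to an
error that vanishes as the coordination number $z$ grows. This holds for
every distribution of the magnitudes and every lattice, including hypercubic
lattices of high dimension and lattices of fixed dimension with a long but
finite range of interaction. For $n=2$ the same is true below an explicit
threshold in the coupling, and false above it. We explain the observations of
reference~\cite{shukla2} by general criteria on the distribution. Finally, at
fixed $z$ we show that a weak random field of strength $\sigma$ gives the
Heisenberg model on the cubic lattice a coercive field of at most order
$\sigma^{4/3}$.

Two ideas are borrowed. Markdahl, Thunberg and Gon\c{c}alves~\cite{markdahl}
showed that a pure ferromagnet with $n\ge3$ has only aligned local minima on
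any connected graph, by moving all spins toward a common direction. This
variation goes back to work on harmonic maps~\cite{leung}. McRae and
Boumal~\cite{mcrae} extended such results, for $n\geq4$, to bond noise that is
small compared with the spectral gap of the graph. We need neither a gap nor
weak disorder in our main result, because we vary the local fields and let
each spin respond through its own susceptibility. The second idea is that the
local fields of a highly connected lattice form a set of low complexity. It
was used by Basak and Mukherjee~\cite{basak} for equilibrium free energies.

\section{Equations of motion}

The Hamiltonian for $N$ unit vectors $\vec S_i$ with $n\ge2$ components is
\be
{\cal H}=-\frac J2\sum_{i,j}A_{ij}\,\vec S_i\cdot\vec S_j
-\sum_i\vec h_i\cdot\vec S_i-h\,\vec e\cdot\sum_i\vec S_i .
\ee
Here $J>0$, $\vec e$ is a unit vector, and $h>0$; negative fields are covered
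by reversing $\vec e$. The quenched fields $\vec h_i$ are independent and have
a common isotropic distribution. We assume only that the magnitude
$a=|\vec h_i|$ is nonzero with probability one. When $\vec h_i$ has a density
in $\mathbb R^n$ we write it as $\rho(a)$. The lattice is any symmetric matrix
with $A_{ij}\ge0$ and $\sum_jA_{ij}=1$. Its coordination number is defined by
\be
\frac1z=\frac1N\sum_{i,j}A_{ij}^2 .
\ee
This is the usual $z$ when each spin is coupled equally to $z$ others, and
$z\le N$ always. Angular brackets denote expectation, and square brackets the
site average $[y]=N^{-1}\sum_iy_i$. Thus $[Ay]=[y]$ and $[|Ay|]\le[|y|]$. The
magnetization is $M=[\vec S\cdot\vec e\,]$. The letter $C$ denotes constants
that depend only on $n$.

\subsection{Stable states}

The dynamics of reference~\cite{shukla2} replaces $\vec S_i$ by
$\vec f_i/|\vec f_i|$, where
\be
\vec f_i=\vec x_i+\vec h_i,\qquad \vec x_i=J(A\vec S)_i+h\vec e .
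\ee
At a fixed point $\vec f_i=\lambda_i\vec S_i$ with $\lambda_i\ge0$. We call it
a {\em stable state} if
\be
Q(v)=[\lambda|\vec v|^2]-J[\vec v\cdot A\vec v]\ge0
\quad\mbox{whenever all }\vec v_i\perp\vec S_i .\label{Q}
\ee
Since $NQ$ is the second variation of ${\cal H}$, every local minimum is a
stable state. If all $\lambda_i>0$, the largest multiplier of the linearized
dynamics is the maximum of $J[\vec v\cdot A\vec v]/[\lambda|\vec v|^2]$. A
fixed point that violates (\ref{Q}) is therefore linearly unstable. Any
quasistatic loop that passes through stable states lies between the largest
and the smallest of their magnetizations.

\subsection{Randomly oriented fields with an arbitrary distribution of $a$}

For a fixed vector $\vec x=t\vec u$, with $|\vec u|=1$ and $t\geq0$, put
$\vec f=\vec x+\vec h_i$ and define
\be
\vec\Phi(\vec x)=\left\la\frac{\vec f}{|\vec f|}\right\ra=F(t)\,\vec u,
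\qquad V(t)=\left\la\frac1{|\vec f|}\right\ra .
\ee
As $\vec f\ne0$ with probability one, $\vec\Phi$ is continuous and $F(0)=0$.
It is the gradient of the convex function $\la|\vec f|-a\ra$, so $F$ is
nondecreasing. We need two identities:
\be
\frac{F(t)}t=(n-1)\int_0^1s^{n-1}V(st)\,ds,\label{FV}
\ee
\be
\left\la\frac{P_f}{|\vec f|}\right\ra\vec w=\frac{F(t)}t\,\vec w
\qquad\mbox{if }\vec w\perp\vec x\ne0\mbox{ and }V(t)<\infty,\label{trans}
\ee
where $P_f$ projects orthogonally to $\vec f$. To obtain them, replace
$\vec f/|\vec f|$ by $\vec f/(|\vec f|^2+\xi^2)^{1/2}$. Its Jacobian has norm
at most $1/|\vec f|$ and tends to $P_f/|\vec f|$ as $\xi\to0$. Gauss's theorem
on the ball of radius $t$ gives (\ref{FV}), and differentiation along $\vec w$
gives (\ref{trans}), by dominated convergence.

The mean field dynamics is $\vec m\to\vec\Phi(J\vec m+h\vec e)$. Its fixed
points have $\vec u=\pm\vec e$ and
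\be
g(t)\equiv t-JF(t)=\pm h .
\ee
The transverse multiplier is $JF(t)/t=1\mp h/t$. Hence the branch opposite to
the field is always unstable. The scalar equations of
reference~\cite{shukla2} do not detect this, and their loops around $h=0$ are
made of that branch.

Suppose that $F(t)/t$ is nonincreasing. Then $h/t+JF(t)/t$ is strictly
decreasing, and $g(t)=h$ has exactly one root $t^*$. We write
\be
m^*(h)=F(t^*),\qquad t^*=Jm^*+h .\label{mstar}
\ee
The spontaneous magnetization $m^*(0^+)$ appears at $J_c=\lim_{t\to0}t/F(t)$,
and does so continuously if $F(t)/t$ is strictly decreasing.

If the distribution has a smooth density near the origin, possibly zero, then
$V$ is a smooth function of $\vec x$ there. Its Taylor expansion in (\ref{FV})
gives
\be
F(t)=\frac t{J_c}-Bt^3+O(t^5),\qquad
J_c=\frac{n}{(n-1)\la1/a\ra},\qquad
B=-\frac{(n-1)\nabla^2V(0)}{2n(n+2)} .\label{landau}
\ee

\subsection{Averaging over the random field on a lattice}

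In a stable state $\vec x_i$ depends on $\vec h_i$, so we need an averaging
rule that holds for all configurations simultaneously. Restrict the field to
$h\le H$, and use units in which $J+H=1$, so that $|\vec x_i|\le1$. Let
$\phi(\vec x,\vec h_i)$ be a real function, bounded by $\phi_0$ and Lipschitz
in $\vec x$ with constant $\phi_1$ on the unit ball. Let $\bar\phi(\vec x)$ be
its average over $\vec h_i$ at fixed $\vec x$, and put
$D_i=\phi(\vec x_i,\vec h_i)-\bar\phi(\vec x_i)$. Then
\be
\Big\la\sup_{S,h}\,[|AD|]\Big\ra\le C(\phi_0+\phi_1)\,z^{-1/2},\label{avg}
\ee
where the supremum is over all spin configurations and all $0\le h\le H$. The
same bound holds for $|[D]|=|[AD]|$.

We use two standard facts~\cite{vershynin}. The first is symmetrization: for
independent processes $Z_i$ and independent standard Gaussians $\gamma_i$,
$\la\sup\sum_i(Z_i-\la Z_i\ra)\ra\le\sqrt{2\pi}\,\la\sup\sum_i\gamma_iZ_i\ra$.
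The second is the Sudakov--Fernique inequality: of two centered Gaussian
processes, the one with smaller mean square increments has the smaller
expected supremum.

Now $[|AD|]$ is the maximum of $[pD]$ over $p=Ay$ with $|y_j|\le1$. The set of
triples $(y,S,h)$ is not random, so by symmetrization it suffices to bound
$\la\sup[\gamma p\phi]\ra$. At fixed $\{\vec h_i\}$,
\[
\big(p_i\phi(\vec x_i,\vec h_i)-p_i'\phi(\vec x_i',\vec h_i)\big)^2
\le2\phi_0^2(p_i-p_i')^2+2\phi_1^2|\vec x_i-\vec x_i'|^2 .
\]
The Sudakov--Fernique inequality lets us replace the process by
$\sqrt2\phi_0[\gamma'p]+\sqrt2\phi_1[\vec\gamma''\cdot\vec x]$, with new
independent standard Gaussians. Its supremum is at most
\[
\sqrt2\,\phi_0[|A\gamma'|]
+\sqrt2\,\phi_1\big(J[|A\vec\gamma''|]+H\,|[\vec\gamma'']|\big).
\]
By the Cauchy--Schwarz inequality and $z\le N$, each of the three averages has
expectation at most $\sqrt{n/z}$. This proves (\ref{avg}).

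The direction of $\vec f$ is singular at $\vec f=0$, so we also need a cutoff.
Set
\be
\delta=z^{-1/7},\qquad
\epsilon=z^{-1/14}+{\rm Prob}\big(a\le2z^{-1/14}\big).\label{eps}
\ee
Then $\epsilon\to0$ as $z\to\infty$, and both $\sqrt\delta$ and
$\delta^{-3}z^{-1/2}$ are at most $\epsilon$. We may assume $\delta\le1/16$,
since otherwise our conclusions follow by enlarging $C$. If
$t\le\sqrt\delta$, the event $|\vec f|\le2\delta$ requires $a\le2\sqrt\delta$.
If $t>\sqrt\delta$, it requires $a\ge t/2$. A ball of radius $s$ covers at
most a fraction $C(s/a)^{n-1}$ of a sphere of radius $a$, and so
\be
{\rm Prob}(|\vec f|\le s)\le C(s/t)^{n-1}\qquad
(t>\sqrt\delta,\ s\le2\delta).\label{cap}
\ee
In both cases ${\rm Prob}(|\vec f|\le2\delta)\le C\epsilon$.

Let $\psi(\lambda)$ be $0$ for $\lambda\le\delta$, $1$ for
$\lambda\ge2\delta$, and linear in between. For any fixed point define
\be
\vec m_i=\vec\Phi(\vec x_i),\qquad \vec R=A(\vec S-\vec m).
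\ee
The spin $\vec S_i$ differs from $\psi(|\vec f_i|)\vec f_i/|\vec f_i|$ by a
vector of length $1-\psi(|\vec f_i|)$, and the average of $1-\psi$ at fixed
$\vec x$ is at most $C\epsilon$. Apply (\ref{avg}) to $\psi$ and to the
components of $\psi\vec f/|\vec f|$, with $\phi_0=1$ and $\phi_1=C/\delta$. We
obtain a random variable $\eta_1\le2$, depending only on the quenched fields,
such that every fixed point at every $h\le H$ satisfies
\be
\vec x_i=J(A\vec m)_i+h\vec e+J\vec R_i,\qquad
[\vec S]=[\vec m]+[\vec R],\qquad
[|\vec R|]\le\eta_1,\qquad\la\eta_1\ra\le C\epsilon .\label{first}
\ee

\section{Hysteresis in $XY$ model}

We begin with the mean field critical point. For a smooth compactly supported
density in the plane, integration by parts gives
\[
\nabla^2V(0)=2\pi\int_0^\infty(a\rho')'\,\frac{da}{a}
=2\pi\int_0^\infty\frac{\rho(a)-\rho(0)}{a^2}\,da .
\]
The same result holds for any part of the distribution that stays away from
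the origin, because $\nabla^2|\vec y|^{-1}=|\vec y|^{-3}$ there. By linearity,
the coefficient in (\ref{landau}) is
\be
B=\frac\pi8\int_0^\infty\frac{\rho(0)-\rho(a)}{a^2}\,da .\label{BXY}
\ee
If $B>0$, the ordered solution grows from zero with a square root singularity
as $J$ passes $J_c$. If $B<0$, the small solution lies on the side $J<J_c$ and
is unstable, so the magnetization jumps. For Ising spins the corresponding
quantity is the local curvature $-\rho''(0)$, as in the criterion of
Aharony~\cite{aharony}. For $XY$ spins the criterion involves the whole
distribution. Equation (\ref{BXY}) gives $\sqrt{\pi/8}/(8\sigma^3)$ for a
Gaussian of width $\sigma$, $1/(8\Delta^3)$ for a uniform disc of radius
$\Delta$, and $-1/(16a^3)$ for a fixed length. These are the three expansions
found in reference~\cite{shukla2}.

Every distribution with $\rho(0)=0$ thus has $B<0$. In contrast, every
nonincreasing density gives a continuous transition with no further jumps,
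whether or not it is smooth. To see this, take $t<t'$, and let $\vec y\,'$ be
the mirror image of $\vec y$ in the line that bisects $t\vec e$ and
$t'\vec e$. Integrating over the half plane that contains the origin,
\[
V(t)-V(t')=\int\left(\frac1{|\vec y-t\vec e|}-\frac1{|\vec y-t'\vec e|}\right)
\big(\rho(|\vec y|)-\rho(|\vec y\,'|)\big)\,d^2y>0 .
\]
By (\ref{FV}), $F(t)/t$ is then strictly decreasing. This is the property that
the Gaussian and rectangular distributions share.

We turn to general lattices and general distributions. Let $L\le\infty$ be the
Lipschitz constant of $F$, that is, its largest slope. Suppose first that
$JL<1$. Then $g$ is strictly increasing, so (\ref{mstar}) again defines a
unique $m^*$. The map $\vec\Phi$ also has Lipschitz constant $L$, because
\[
|\vec\Phi(t\vec u)-\vec\Phi(t'\vec u')|^2
=(F(t)-F(t'))^2+F(t)F(t')|\vec u-\vec u'|^2\le L^2|t\vec u-t'\vec u'|^2 .
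\]
Equation (\ref{first}) gives
$[|\vec m-m^*\vec e|]\le JL\,([|\vec m-m^*\vec e|]+\eta_1)$. Hence every fixed
point on every lattice obeys
\be
|M-m^*(h)|\le\frac{\eta_1}{1-JL},\label{XYa}
\ee
and hysteresis disappears as $z\to\infty$.

Now suppose that $JL>1$. We construct lattices on which widely separated local
minima survive. Divide the spins into $q$ blocks of $\ell$ spins each. Put
$A_{ij}=\Lambda_{kl}/\ell$ for $i$ in block $k$ and $j$ in block $l$, where
$\Lambda$ is symmetric, stochastic and positive definite. Then $z\ge\ell$. If
$\vec\mu_k$ are the block magnetizations, consider
\[
\tilde{\cal H}(S,p)={\cal H}(S)/\ell
+\tfrac J2(\vec p-\vec\mu)\cdot\Lambda(\vec p-\vec\mu),
\]
which is linear in the spins. Let $p$ be a local minimum of
$\min_S\tilde{\cal H}$, and let $S$ attain the inner minimum. Then $(S,p)$ is a
local minimum of $\tilde{\cal H}$. This forces $\vec p=\vec\mu$ and makes $S$
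a local minimum of ${\cal H}$. In the variables
$\vec x=J\Lambda\vec p+h\vec e$ we have
\[
J\min_S\tilde{\cal H}=\tfrac12(\vec x-h\vec e)\cdot\Lambda^{-1}(\vec x-h\vec e)
-\frac J\ell\sum_k\sum_{i\in k}|\vec x_k+\vec h_i| .
\]
Up to an additive constant, this converges as $\ell\to\infty$ to
\be
E(x)=\tfrac12\,\vec x\cdot(\Lambda^{-1}-1)\vec x
+\sum_k\big(U(|\vec x_k|)-h\,\vec e\cdot\vec x_k\big),
\qquad U(t)=\int_0^tg(s)\,ds .
\ee
The convergence is almost sure by the law of large numbers, and uniform on
compact sets because the summands are Lipschitz. Suppose the minimum of $E$
over a compact region is attained only in its interior. Then for large $\ell$
the Hamiltonian has a local minimum whose $x$ is close to a minimizer, and
$JM+h=q^{-1}\sum_k\vec e\cdot\vec x_k$.

Since $JL>1$, there are $t_1<t_2$ with $g(t_1)>g(t_2)$. There are two cases.

(i) The pair can be chosen with $g(t_1)>0$. Take the complete graph, $q=1$, and
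any $h$ with $\max\{0,g(t_2)\}<h<g(t_1)$. Minimize $E$ over the disc
$|\vec x|\le t_1$, and over the annulus $t_2\le|\vec x|\le t_3$ with $t_3$
large. The minimizers point along $\vec e$. They are interior because $g-h$ is
positive at $t_1$ and $t_3$ and negative at $t_2$. The two magnetizations
differ by at least $(t_2-t_1)/J$. This is the mechanism of the wasp-waisted
loops of reference~\cite{shukla1}.

(ii) No such choice exists. Then there is a $t_0>0$ such that $g\le0$ up to
$t_0$ and $g>0$ beyond it, and $g$ is negative somewhere. So $U$ has a global
minimum at $t_0$, and we can fix $t_-\in(0,t_0)$ with $U(t_-)>U(t_0)$. We look
for a twisted state, of the kind familiar from rings of
oscillators~\cite{wiley}. Place $q>4\pi^2t_0^2/t_-^2$ blocks on a ring, with
$\Lambda_{kk}=1-\nu$, $\Lambda_{k,k\pm1}=\nu/2$ and $0<\nu\le1/4$. The first
term of $E$ lies between $\nu/4$ and $\nu/2$ times
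$\sum_k|\vec x_{k+1}-\vec x_k|^2$. Put $t_+=(1+1/q)t_0$, and consider the
region
\[
t_-\le|\vec x_k|\le t_+,\qquad\vec x_k\cdot\vec x_{k+1}\ge0,\qquad
\mbox{winding number one}.
\]
At $h=0$, measure $E$ from $qU(t_0)$. The uniform twist of amplitude $t_0$ has
$E\le2\pi^2\nu t_0^2/q$. A boundary point with
$\vec x_k\cdot\vec x_{k+1}=0$ has $E\ge\nu t_-^2/2$, which is larger. A
boundary point with $|\vec x_k|=t_\pm$ has $E\ge U(t_\pm)-U(t_0)>0$, which is
also larger once $\nu$ is small. The minimum is therefore interior, and remains
so for small $h>0$. The winding forces $\vec e\cdot\vec x_k\le0$ for some $k$,
so
\[
JM+h\le(1-1/q)\,t_+=(1-q^{-2})\,t_0 .
\]
A global minimizer of $E$ has all $\vec x_k=t\vec e$ with $g(t)=h$, and hence
$t>t_0$. The two magnetizations differ by at least $t_0/(Jq^2)$.

We have thus found the threshold for the $XY$ model. {\em If $JL<1$, the
magnetizations of all stable states converge to $m^*(h)$ on every sequence of
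lattices with $z\to\infty$. If $JL>1$, there is such a sequence, and an
interval of $h>0$, on which two local minima keep different magnetizations
with probability tending to one.}

For a nonincreasing density $L=1/J_c$, since $F$ increases while $F/t$
decreases. The threshold is then the critical point of
reference~\cite{shukla2}, and the metastability above it comes from twisted
states. For a fixed length $a$, we have
$F'(t)=\la a^2\sin^2\theta/|\vec f|^3\ra$, where $\theta$ is the angle between
$\vec h_i$ and $\vec x$. This diverges as $t\to a$, so $L=\infty$ and no
strength of disorder removes the metastability.

\section{Hysteresis in Heisenberg model}

We now treat the Heisenberg model together with all $n\ge3$.

\subsection{The mean field curve}

Let $V_a(t)$ be the function $V$ for fields of fixed length $a$. It is the
average of $1/|\vec y|$ over a sphere of radius $t$ centered at distance $a$
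from the origin, and it is symmetric in $a$ and $t$. The Laplacian of
$1/|\vec y|$ is $-4\pi$ times a delta function for $n=3$, and
$-(n-3)|\vec y|^{-3}$ for $n\ge4$. So $V_a(t)$ is nonincreasing in $t$, and
\be
V_a(t)\le1/\max(a,t).\label{shell}
\ee
For $n=3$ this is an equality, and for $n\ge4$ the decrease is strict. By
(\ref{FV}), $F(t)/t$ is nonincreasing for {\em every} distribution. Thus
$m^*(h)$ is always unique, and $J_c$ is given by (\ref{landau}), with $J_c=0$
if $\la1/a\ra=\infty$.

The transition is continuous, with one exception. If $n=3$ and the magnitudes
have a lower edge $a_{\min}>0$, then $F$ is exactly linear up to $a_{\min}$,
and $m^*(0^+)$ jumps to $a_{\min}/J_c$ at $J_c$. The peculiar transition of
reference~\cite{shukla2} is this case, with a jump of $2/3$. For densities
that are smooth near the origin,
\be
B=\frac{4\pi}{15}\,\rho(0)\quad(n=3),\qquad
B=\frac{(n-1)(n-3)}{2n(n+2)}\,\la a^{-3}\ra\quad(n\ge4).
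\ee
More generally, let $n=3$ and ${\rm Prob}(a\le t)\simeq bt^\kappa$ as $t\to0$,
with $\kappa>1$. Then
$V(0)-V(t)=\int_0^t{\rm Prob}(a\le s)\,s^{-2}ds$, and (\ref{FV}) gives
\be
\frac1{J_c}-\frac{F(t)}t\simeq\frac{2b\,t^{\kappa-1}}{(\kappa-1)(\kappa+2)},
\qquad m^*(0^+)\propto(J-J_c)^{1/(\kappa-1)} .
\ee
Every positive exponent occurs. The Gaussian and rectangular distributions
both have $\kappa=3$.

\subsection{An identity for the second variation}

For unit vectors $\vec u,\vec u'$ write $c=\vec u\cdot\vec e$,
$c'=\vec u'\cdot\vec e$ and $s=\vec u\cdot\vec u'$. Define
\[
T(\vec u)=(1-c)\,1+(\vec e-\vec u)\,\vec u^{\,T},\qquad
\vec Y(\vec u)=(n-2c)\,\vec u-(n-2)(2-c)\,\vec e,\qquad
W(s)=(1-s)(n-2-s).
\]
The columns of the matrix $T(\vec u)$ are orthogonal to $\vec u$. They are the
variations of references~\cite{leung,markdahl}, combined with a rotation so
that they vanish at $\vec u=\vec e$. Their overlap is
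\[
K(\vec u,\vec u')={\rm Tr}\,T(\vec u)^TT(\vec u')
=(n-2)(1-c)(1-c')+s(1-c-c'+s).
\]
Direct expansion gives
\[
\vec Y(\vec u)\cdot\vec u=K(\vec u,\vec u),\qquad
\vec Y(\vec u)\cdot\vec e=-2W(c),\qquad
\tfrac12\big(\vec Y(\vec u)\cdot\vec u'+\vec Y(\vec u')\cdot\vec u\big)
=K(\vec u,\vec u')-W(s).
\]
Suppose that numbers $r_i\ge0$ and $t_i$, unit vectors $\vec u_i$, and vectors
$\vec k_i$ satisfy
\be
t_i\vec u_i=J\sum_jA_{ij}r_j\vec u_j+h\vec e+\vec k_i ,\label{approx}
\ee
and put
\be
\bar Q=[\,r\,t\,K(\vec u,\vec u)\,]
-\frac JN\sum_{i,j}A_{ij}r_ir_jK(\vec u_i,\vec u_j).\label{Qbar}
\ee
Take the scalar product of (\ref{approx}) with $r_i\vec Y(\vec u_i)$, average
over $i$, and use the symmetry of $A$. With $s_{ij}=\vec u_i\cdot\vec u_j$ we
get
\be
\frac JN\sum_{i,j}A_{ij}r_ir_jW(s_{ij})+2h\,[\,rW(c)\,]
=-\bar Q+[\,r\,\vec Y(\vec u)\cdot\vec k\,].\label{identity}
\ee
For $n\ge3$ we have $W(s)\ge(1-s)^2$, so both terms on the left are
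nonnegative. For $n=2$, $W$ is negative at small angles, in keeping with the
twisted states found above.

\subsection{Lattices of large coordination number}

Take any stable state at $0<h\le H$, in units with $J+H=1$. Write
$\vec x_i=t_i\vec u_i$ and $r_i=F(t_i)$, with $\vec u_i$ arbitrary if $t_i=0$.
By (\ref{first}), equation (\ref{approx}) holds with $\vec k=J\vec R$. We
first show that stability of the spins makes $\bar Q$ almost nonnegative.

Let $\vec w(\vec x)$ be one of the $n$ columns of $t\,T(\vec u)$. It is
orthogonal to $\vec x$ and bounded by $Ct$. It has Lipschitz constant $C$,
being homogeneous of degree one and smooth away from the origin. The response
of spin $i$ to this change in its local field, with a cutoff, is
\be
\vec v_i=\chi(\vec f_i)\,\vec w(\vec x_i),\qquad
\chi(\vec f)=\psi(|\vec f|)\,\frac{P_f}{|\vec f|} .
\ee
It is orthogonal to $\vec S_i$, and
$\lambda_i|\vec v_i|^2\le\vec w_i\cdot\vec v_i$ because $\psi^2\le\psi$.
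Condition (\ref{Q}) therefore gives
\be
[\vec w\cdot\vec v]-J[\vec v\cdot A\vec v]\ge0 .\label{test}
\ee

Let $\vec v^{\,0}(\vec x)$ be the average of $\chi\vec w$ over the random
field at fixed $\vec x$. Both $\chi\vec w$ and $\vec w\cdot\chi\vec w$ are
bounded by $C/\delta$ and have Lipschitz constant $C/\delta^2$. Also
\[
\big|[\vec v\cdot A\vec v]-[\vec v^{\,0}\cdot A\vec v^{\,0}]\big|
=\big|[(\vec v+\vec v^{\,0})\cdot A(\vec v-\vec v^{\,0})]\big|
\le\frac C\delta\,[|A(\vec v-\vec v^{\,0})|].
\]
By (\ref{avg}) we may replace $\vec v$ by $\vec v^{\,0}$ in (\ref{test}). The
supremum of the resulting error over all states and fields has expectation at
most $C\delta^{-3}z^{-1/2}\le C\epsilon$.

Next we remove the cutoff. Without it, (\ref{trans}) shows that
$\vec v^{\,0}$ would be the corresponding column of $F(t)T(\vec u)$, which is
bounded by $C$. The difference is at most $C$ times
\be
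t\,\big\la\,|\vec f|^{-1}\,1_{\{|\vec f|\le2\delta\}}\big\ra\le C\epsilon .
\label{bias}
\ee
To check (\ref{bias}) for $t\le\sqrt\delta$, note that only $a\le2\sqrt\delta$
contributes, and that $tV_a(t)\le1$ by (\ref{shell}). For $t>\sqrt\delta$, sum
(\ref{cap}) over $s=2\delta,\delta,\delta/2,\ldots$ to get the bound
$C(\delta/t)^{n-2}\le C\sqrt\delta$.

After these two replacements, the sum of (\ref{test}) over the $n$ columns is
exactly (\ref{Qbar}). Thus $\bar Q\ge-\eta_2$, where $\eta_2\geq0$ depends only
on the quenched fields and $\la\eta_2\ra\le C\epsilon$. Equation
(\ref{identity}) now gives $2h[r(1-c)^2]\le\eta_2+C\eta_1$. Using the
Cauchy--Schwarz inequality with $r\le1$, $h\le1$ and $\eta_1\le2$, we get
\be
\zeta\equiv[r(1-c)]+\eta_1\le(\eta/h)^{1/2},\qquad
\eta=C(\eta_1+\eta_2).\label{zeta}
\ee
So the vectors $\vec m_i$ point along the applied field on average.

It remains to fix their lengths. Put $y_i=J(Ar)_i+h$. Since
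$\vec x_i\cdot\vec e\le t_i=|\vec x_i|$, equation (\ref{first}) gives
\[
y_i-J\big(A\{r(1-c)\}\big)_i-J|\vec R_i|\le t_i\le y_i+J|\vec R_i|,
\]
and hence $[|t-y|]\le J\zeta$. As $F$ is nondecreasing and $F/t$ is
nonincreasing, $F(t)$ lies between $m^*$ and $m^*t/t^*$ for all $t\ge0$.
Therefore $|F(t)-m^*|\le(m^*/t^*)|t-t^*|$. With $y-t^*=JA(r-m^*)$ this yields
\[
[|r-m^*|]\le\frac{Jm^*}{Jm^*+h}\,\big([|r-m^*|]+\zeta\big),
\qquad\mbox{that is,}\qquad[|r-m^*|]\le\frac{Jm^*}h\,\zeta .
\]
Finally $M=[rc]+[\vec R\cdot\vec e\,]$, so
$|M-m^*|\le[|r-m^*|]+\zeta\le\zeta/h$.

Restoring the units gives our main result. {\em Let $n\ge3$ and $X=J+H$. For
every distribution of the magnitudes and every lattice there is a random
variable $\eta\ge0$ such that all stable states at all fields $0<h\le H$
satisfy}
\be
|M-m^*(h)|\le\left(\frac Xh\right)^{3/2}\eta^{1/2},\qquad
\la\eta\ra\le C\Big\{z^{-1/14}+{\rm Prob}\big(a\le2Xz^{-1/14}\big)\Big\}.
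\label{main}
\ee
{\em The constant $C$ depends only on $n$.}

Two magnetizations never differ by more than $2$. Integrating (\ref{main}),
the area between the largest and smallest magnetization for $0<h\le H$ is at
most $6X\eta^{1/3}$. The expected area of any loop in $|h|\le H$ is thus at
most $CX\epsilon^{1/3}$, and it vanishes as $z\to\infty$ whatever the value of
$N$. For a bounded density the two cutoff errors are $O(\delta^2)$, and the
choice $\delta=z^{-1/10}$ improves the bound to $\la\eta\ra=O(z^{-1/5})$.

The configuration itself also becomes unique. Since
$[r|\vec u-\vec e|]\le(2\zeta)^{1/2}$, equation (\ref{first}) shows that
$[|\vec x-t^*\vec e|]\to0$ in probability at fixed $h$, uniformly over stable
states. If $\vec S_i^*$ is the direction of $t^*\vec e+\vec h_i$, then
\[
|\vec S_i-\vec S_i^*|\le\frac{2|\vec x_i-t^*\vec e|}{|t^*\vec e+\vec h_i|}.
\]
The denominator is small on only a small fraction of the sites, so
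$[|\vec S-\vec S^*|]\to0$ in the same sense.

\subsection{Weak disorder on a fixed lattice}

The identity (\ref{identity}) also applies to the spins themselves, with no
averaging and no condition on $z$. Take $r_i=1$, $\vec u_i=\vec S_i$,
$t_i=\lambda_i$ and $\vec k_i=\vec h_i$. Then $\bar Q$ is the sum of $Q$ over
the columns of $T(\vec S_i)$, and is nonnegative. Every stable state thus obeys
\be
{\cal W}\equiv\frac JN\sum_{i,j}A_{ij}W(s_{ij})+2h[W(c)]
\le\frac1N\sum_i\vec Y(\vec S_i)\cdot\vec h_i .\label{exact}
\ee
Let ${\cal D}$ be the same expression as ${\cal W}$ with $W(s)$ replaced by
$1-s$. The function $\vec Y$ is Lipschitz and vanishes at $\vec e$, so
$[\vec Y\cdot(h+J-JA)\vec Y]\le C{\cal D}$. The Cauchy--Schwarz inequality in
(\ref{exact}) gives
\[
{\cal W}^2\le C\,{\cal D}\,\Gamma,\qquad
\Gamma=\frac1N\sum_{i,j}(h+J-JA)^{-1}_{ij}\,\vec h_i\cdot\vec h_j .
\]
If $\sigma^2=\la a^2\ra$ is finite, then $\la\Gamma\ra=\sigma^2G(h)$, where
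$G(h)=N^{-1}{\rm Tr}\,(h+J-JA)^{-1}$.

For $n\ge4$ we have ${\cal W}\ge{\cal D}$, and so
$2h(1-M)\le{\cal D}\le C\Gamma$. For $n=3$ we have
${\cal D}^2\le(J+2h){\cal W}$, and so
$2h(1-M)^2\le{\cal W}\le C(J+h)^{1/3}\Gamma^{2/3}$. Both resulting bounds on
$1-M$ decrease with $h$. Therefore, {\em if $M_-(h)$ is the least
magnetization of any stable state at any field $h'\ge h$, then on every
lattice}
\be
\la(1-M_-)^2\ra\le C\,\frac{(J+h)^{1/3}\{\sigma^2G(h)\}^{2/3}}h\quad(n=3),
\qquad
\la1-M_-\ra\le C\,\frac{\sigma^2G(h)}h\quad(n\ge4).\label{weak}
\ee

On a nearest neighbor hypercubic lattice with $d\ge3$ and $N\to\infty$, $G(h)$
is at most a constant times $1/J$. For $\sigma\ll J$, all stable states are
then nearly saturated once $h\gg\sigma^{4/3}J^{-1/3}$ in the Heisenberg model,
and once $h\gg\sigma^2/J$ for $n\ge4$. These scales bound the coercive field.
For a chain, $G(h)\le(2hJ)^{-1/2}$ as $N\to\infty$. The bound for $n\ge4$ is
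then $\sigma^{4/3}J^{-1/3}$, which is the Imry--Ma energy scale in one
dimension~\cite{imry}.

\section{Concluding remarks}

The mean field solution of reference~\cite{shukla2} covered three
distributions, two values of $n$, and uniform states along the field axis. We
have considered all isotropic distributions with nonzero magnitude, all
$n\ge2$, and all stable states on any highly connected lattice. The division
between $n=2$ and $n\ge3$ arises twice. For $n\ge3$ the function $1/|\vec y|$
is superharmonic, which excludes two stable values of the amplitude, and $W$
is nonnegative, which excludes stable textures of the direction. Both
properties fail for $XY$ spins, and the two failures give the wasp-waisted
loops and the twisted states. For $n\ge3$ the critical point of the curve
$m^*(h)$ survives, but no loop is attached to it as $z\to\infty$. In
particular, the defects that exist for $n\le d+1$~\cite{proctor} cannot sustain
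a macroscopic loop when the range of interaction is large.

Several questions remain. We do not claim that hysteresis vanishes at finite
$z$, and the two-spin example of reference~\cite{silveira} and the simulations
of reference~\cite{garanin} indicate that it does not. The powers of $z$ in
(\ref{main}) and of $\sigma$ in (\ref{weak}) are upper bounds, and we have not
shown them to be optimal. For $XY$ spins we have not treated the borderline
$JL=1$. Above it we have constructed metastable states on particular lattices,
and it would be interesting to know when a sweep from saturation visits the
twisted ones.

\end{document}
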